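\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\F{\mathbb F}
\def\vN{\mathcal N}
\def\BS{\mathrm{BS}}
\def\ee{\mathbf e}
\newcommand{\halg}{h_{alg}}
\newcommand{\eps}{\varepsilon}

\title{Entropy and Lehmer's problem for torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Lehmer's problem, in the form proposed by L\"uck for Fuglede--Kadison determinants over arbitrary groups, has a negative answer for some torsion-free groups satisfying the Determinant Conjecture. It fails already for the one-relator group $\BS(2,3)=\langle a,t\mid ta^2t^{-1}=a^3\rangle$, where the logarithm of the determinant of the trinomial $t-1+a^{2^n}$ lies between two positive multiples of $(n+1)^{-1/2}$.

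In the amenable setting, we find torsion-free virtually abelian groups with algebraic actions of arbitrarily small positive entropy. We deduce that there is a finitely generated torsion-free solvable group whose actions on compact connected abelian groups attain every value of entropy in $[0,\infty]$.
\end{abstract}

2020 Mathematics Subject Classification: {\sl Primary 11R06, 37A35; Secondary 20E06, 37B40, 46L54.}

Keywords: {\sl Lehmer's problem, algebraic entropy, Fuglede--Kadison determinant, Baumslag--Solitar group, amenable group, Mahler measure.}

\section{Introduction}

In 1933 Lehmer \cite{Le} asked whether the Mahler measure of a polynomial with integer coefficients can be larger than $1$ and arbitrarily close to $1$. The problem is still open, and the smallest known value above $1$ remains Lehmer's own, $1.17628\ldots$

The problem entered dynamics through the Yuzvinski Formula, which expresses the entropy of an automorphism of a solenoid as a logarithmic Mahler measure. Lind \cite{Li} showed that the entropies of automorphisms of compact groups form a countable set if there is a gap above $1$, and fill $[0,\infty]$ otherwise. Lind, Schmidt, and Ward \cite{LSW} obtained the same alternative for $\Z^d$-actions.

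For a non-abelian group $G$, the Mahler measure is replaced by the Fuglede--Kadison determinant $\Delta(f)$ of an element $f\in\Z G$ \cite{FK}. Its link with entropy was discovered by Deninger \cite{De1}. Li and Thom \cite{LT} proved that, for amenable $G$ and a non-zero-divisor $f$, the action on the dual of $\Z G/\Z Gf$ has entropy $\log\Delta(f)$, and Hayes \cite{Hay} extended the formula to sofic groups. The possible values of entropy for amenable groups were studied by Chung and Thom \cite{CT}.

\medskip
L\"uck \cite{Lu2} formulated Lehmer's problem for an arbitrary group $G$. Put
$$\Lambda(G)=\inf\{\Delta(f): f\in\Z G,\ \Delta(f)>1\}.$$
The problem asks for which groups $\Lambda(G)>1$; the case $G=\Z$ is the classical one. L\"uck considers also three variants, allowing matrices or operators with non-trivial kernel. Our $\Lambda(G)$ is his $\Lambda_1^w(G)$, the largest of the four constants, so $\Lambda(G)=1$ settles all the variants for $G$.

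Finite subgroups of unbounded order force $\Lambda(G)=1$, so the main interest is in torsion-free groups. Here Lehmer's number is known not to be a lower bound. L\"uck \cite{Lu2} obtained a matrix with determinant between $1$ and $1.06$ from the $L^2$-torsion of the Weeks manifold. Ben Aribi \cite{BA} proved that $\Lambda(G)\leq 2/\sqrt3$ when $G$ contains a non-abelian free group. These estimates leave room for a gap, even for one that is uniform over all torsion-free groups.

Recently it was shown that, over some groups, an integer matrix can have determinant strictly between $0$ and $1$ \cite{OA}. The Determinant Conjecture, which excludes this, holds for sofic groups \cite{ES}, and it is for such groups that the problem is the true analogue of Lehmer's. To our knowledge, no torsion-free sofic group with $\Lambda(G)=1$ was known, and it was not known whether a uniform gap exists for these groups.

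\medskip
We settle both points. For positive integers $p,q$, consider the Baumslag--Solitar group
$$\BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle.$$
It is torsion-free and has a finite $2$-dimensional classifying space. It is residually solvable \cite{Kr}, hence sofic.

\begin{theorem}\label{BSintro}
Let $p,q\geq2$ be coprime integers. Then, in $\BS(p,q)$, for every $n\geq0$,
$$\frac1{600\sqrt{n+1}}\ \leq\ \log\Delta\bigl(t-1+a^{p^n}\bigr)\ \leq\ \frac2{\sqrt{n+1}}.$$
In particular, $\Lambda(\BS(p,q))=1$.
\end{theorem}

The same conclusion $\Lambda(\BS(p,q))=1$ follows whenever neither of $p,q$ divides the other (see Corollary~\ref{allBS}).

Our second result concerns amenable groups, where determinants are entropies in the classical sense. Let $G_n=\Z^n\rtimes\langle t\rangle$, where $t$ has infinite order and permutes cyclically the basis $a_0,\ldots,a_{n-1}$ of $\Z^n$. The group $G_n$ is torsion-free and virtually abelian.

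\begin{theorem}\label{AMintro}
\begin{enumerate}[(a)]
\item In $G_n$ one has $\log\Delta(t-1+a_0)>0$, and
$$\log\Delta(t-1+a_0)\sim\sqrt{\frac{\pi}{24\,n}}\quad\text{as } n\to\infty.$$
\item There is a finitely generated torsion-free solvable group $W$ with $\Lambda(W)=1$. Every value in $[0,\infty]$ is the topological entropy of an action of $W$ by automorphisms of a compact connected metrizable abelian group.
\end{enumerate}
\end{theorem}

So the second case of the alternative in \cite{Li,LSW} does occur for a torsion-free amenable group.

\medskip
Our method resembles the approach of Dikranjan, Fornasiero, and Giordano Bruno \cite{DFG}. They treat algebraic entropy as an integral over the acting group, and evaluate it by a Fubini Theorem, first along a normal subgroup and then along the quotient. As a consequence, the entropy vanishes if it is finite on a normal subgroup of infinite index. For a subgroup of finite index $n$, their Logarithmic Law says that the entropy gets divided by $n$. Our examples lie between these two cases: $n$ steps along the quotient collect an entropy of order $\sqrt n$.

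After the background in \S\ref{background}, we use a similar order of integration for determinants in \S\ref{Fubini:sec}. The inner integral is the trace of the normal subgroup, which need not be amenable. For an element $t-g$ the resulting formula involves the products of consecutive conjugates of $g$. When these conjugates commute and $\Delta(g)=1$, the logarithm of the modulus of the product behaves like a random walk of mean zero, and this is where the square root comes from. Theorem~\ref{AMintro} follows in \S\ref{amenable:sec}.

In Theorem~\ref{BSintro} any $n+1$ consecutive conjugates commute, which gives the upper bound. The real point is the lower bound, since the same element has determinant exactly $1$ in the metabelian quotient of $\BS(p,q)$ (see Remark~\ref{quotient}). In \S\ref{gluing:sec} we give an exact formula for determinants in an amalgamated free product. In \S\ref{BS:sec} we use it to reduce the problem to a recursion for functions on the circle, and we test this recursion against a Riesz product. The tools of \S\ref{Fubini:sec} and \S\ref{gluing:sec} have close antecedents, which we credit there; we include full proofs of the forms that we need.

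\subsubsection*{Notation and terminology}

All groups acting or carrying a group ring are countable. We let $\T=\R/\Z$ and $\ee(\theta)=\exp(2\pi i\theta)$. Integrals over $\T$ are taken with respect to the Haar probability measure, and $\log^+=\max\{\log,0\}$.

For a group $G$, we denote by $\vN(G)$ its von Neumann algebra, acting on $\ell^2(G)$ by left multiplication, and by $\tau$ its trace. For a subgroup $H$, we view $\vN(H)$ inside $\vN(G)$ and denote by $E_H$ the trace preserving conditional expectation onto $\vN(H)$. An operator is \emph{invertible} if it has a bounded inverse.

\section{Background on determinants and entropy}\label{background}

\subsection{The Fuglede--Kadison determinant}

On square matrices over $\vN(G)$ we use the trace $\mathrm{Tr}(X)=\sum_j\tau(X_{jj})$. The determinant $\Delta(X)\in[0,\infty)$ is defined by
$$\log\Delta(X)=\lim_{\eps\to0^+}\tfrac12\mathrm{Tr}\log(X^*X+\eps).$$
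If $\Delta(X)>0$, then $X$ is injective and $\Delta(X)$ agrees with the determinant used in \cite{Lu1,Lu2}. We use the following standard properties (see \cite{FK} and \cite[\S3.2]{Lu1}).
\begin{enumerate}[(D1)]
\item $\Delta(XY)=\Delta(X)\Delta(Y)$ and $\Delta(X^*)=\Delta(X)$. Unitaries, and triangular matrices with $1$ on the diagonal, have determinant $1$.
\item $\Delta$ is invariant under trace preserving automorphisms, and does not change on passing from $G$ to a larger group.
\item If $0\leq X\leq Y$, then $\Delta(X)\leq\Delta(Y)$. For a rectangular matrix $V$, one has $\Delta(1+VV^*)=\Delta(1+V^*V)$.
\item If $\|X\|<1$, then $\log\Delta(1-X)=-\operatorname{Re}\sum_{r\geq1}\mathrm{Tr}(X^r)/r$.
\item If $G=\Z^d$, then $\vN(G)=L^\infty(\T^d)$ and $\log\Delta(f)=\int_{\T^d}\log|f|$.
\end{enumerate}

We need also the Fourier expansion
\begin{equation}\label{fourier}
\log|r-\ee(\theta)|^2=2\log r-2\sum_{l\geq1}\frac{\cos(2\pi l\theta)}{l\,r^l},
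\end{equation}
which holds in $L^2(\T)$ for every $r\geq1$. In particular, $\log|1-\ee(\theta)|$ has mean $0$ and variance $\pi^2/12$.

\subsection{Algebraic entropy}

Let $G$ be amenable and let $M$ be a countable $\Z G$-module. The algebraic entropy $\halg(M)$ is the supremum, over the non-empty finite subsets $X$ of $M$, of $\lim_i|F_i|^{-1}\log|\sum_{s\in F_i}sX|$, where $(F_i)$ is a right F\o lner sequence of $G$. We use three facts.
\begin{enumerate}[(E1)]
\item $\halg(M)$ is the topological entropy of the dual action on $\widehat M$. This is the Bridge Theorem, proved in \cite{DFG} for torsion modules and in \cite{DGV} in general.
\item $\halg$ is additive on finite direct sums and continuous for direct limits of submodules \cite[\S4.2]{DFG}. So it is additive on countable direct sums.
\item If $f\in\Z G$ and $\Delta(f)>0$, then the action on the dual of $\Z G/\Z Gf$ has topological entropy $\log\Delta(f)$ \cite{LT}.
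\end{enumerate}

\section{A Fubini formula for determinants}\label{Fubini:sec}

In this section $G=N\rtimes\langle t\rangle$, where $N$ is any group and $t$ has infinite order. For $g\in\vN(N)$ and $m\geq0$, let
\begin{equation}\label{notation}
g_j=t^jgt^{-j},\qquad V_m=g_{m-1}\cdots g_1g_0,\qquad h_m=V_m^*V_m,\qquad D_m(g)=\log\Delta(1+h_m).
\end{equation}
Here $V_0=h_0=1$. Note that $D_m(g)\geq0$, that $D_m(g)$ depends continuously on $g$ in the operator norm, and that
\begin{equation}\label{hrec}
h_{m+1}=g^*\,(th_mt^{-1})\,g.
\end{equation}

\subsection{The Logarithmic Law}

The first lemma is the counterpart of the Logarithmic Law from \cite[\S5.1]{DFG}.

\begin{lemma}\label{loglaw}
For every $m\geq1$, one has $\Delta(t-g)^m=\Delta(t^m-V_m)$.
\end{lemma}
\begin{proof}
Let $T=t^{-1}g$, so that $T^m=t^{-m}V_m$. For each complex number $\zeta$ of modulus $1$, there is a trace preserving automorphism of $\vN(G)$ that fixes $\vN(N)$ pointwise and sends $t$ to $\bar\zeta t$. Hence $\Delta(1-\zeta T)=\Delta(1-T)$. Now apply (D1) to the identity $1-T^m=\prod_{\zeta^m=1}(1-\zeta T)$.
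\end{proof}

\subsection{Integration along the quotient}

The number $D_m(g)$ is computed inside $N$. Averaging it along the F\o lner intervals of $G/N\cong\Z$ gives the determinant. This can also be deduced from work of Haagerup and Schultz \cite{HS}; for abelian $N$ see \cite{De2}, and for the Heisenberg group see \cite{LS}. The direct proof below uses finite sections, as in \cite{LT}.

\begin{theorem}\label{Fubini}
Let $g\in\vN(N)$. Then:
\begin{enumerate}[(a)]
\item $2m\log\Delta(t-g)\leq\log2+D_m(g)$ for every $m\geq1$;
\item $\displaystyle\log\Delta(t-g)=\lim_{m\to\infty}\frac{D_m(g)}{2m}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We have $(t^m-V_m)^*(t^m-V_m)\leq2(1+h_m)$. So the assertion follows from (D3) and Lemma~\ref{loglaw}.

\smallskip
(b) Put $f=t-g$. In view of (a), it suffices to prove that $\limsup_m D_m(g)/m\leq2\log\Delta(f)$. Let $B$ be the $m\times(m+1)$ matrix over $\vN(N)$ given by
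$$(B\xi)_j=\xi_{j+1}-g_j\xi_j\qquad(0\leq j<m).$$
With $\eta_j=\xi_{j+1}-V_{j+1}\xi_0$ and $\eta_{-1}=0$, we have $(B\xi)_j=\eta_j-g_j\eta_{j-1}$. Thus $B=U\cdot(-V\mid 1)$, where $U$ is triangular with $1$ on the diagonal and $V$ is the column with entries $V_1,\ldots,V_m$. By (D1) and (D3),
\begin{equation}\label{section}
\Delta(BB^*)=\Delta(1+VV^*)=\Delta(1+h_1+\ldots+h_m)\geq\Delta(1+h_m).
\end{equation}

To a finite sum $X=\sum_dX_d$ with $X_d\in t^d\vN(N)$, associate the $\Z\times\Z$ matrix over $\vN(N)$ with entries $t^jX_{j'-j}t^{-j'}$. This assignment is multiplicative, and all diagonal entries have trace $\tau(X)$. For
$$X=ff^*=1+gg^*-tg^*-gt^{-1}$$
the matrix is tridiagonal. Its $(j,j)$ entry is $1+g_jg_j^*$, its $(j,j+1)$ entry is $-g_{j+1}^*$, and its $(j+1,j)$ entry is $-g_{j+1}$. So its corner with $0\leq j,j'<m$ is $BB^*$. Consequently, the $j$-th diagonal entry of $(BB^*)^r$ has trace $\tau((ff^*)^r)$ whenever $r\leq j<m-r$.

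As $\|B\|\leq1+\|g\|$, it follows that $\frac1m\mathrm{Tr}\,\varphi(BB^*)\to\tau(\varphi(ff^*))$ for every polynomial $\varphi$, and then for every continuous $\varphi$ on $[0,\infty)$. Together with \eqref{section}, this gives
$$\limsup_{m\to\infty}\frac{D_m(g)}m\leq\lim_{m\to\infty}\frac1m\mathrm{Tr}\log(BB^*+\eps)=\tau(\log(ff^*+\eps))$$
for every $\eps>0$. Letting $\eps\to0$ concludes the proof.
\end{proof}

\section{Small entropy for amenable groups}\label{amenable:sec}

\subsection{Virtually abelian groups}

We start with the groups $G_n$, where $ta_jt^{-1}=a_{j+1}$ with indices modulo $n$. The next result contains Theorem~\ref{AMintro}(a).

\begin{proposition}\label{flat}
Let $\delta_n=\log\Delta(t-1+a_0)$, computed in $G_n$. Then
$$\delta_n=\frac1n\int_{\T^n}\log^+\prod_{j=0}^{n-1}|1-\ee(\theta_j)|\;d\theta.$$
Moreover, $0<\delta_n\leq\pi/\sqrt{48n}$ and $\sqrt n\,\delta_n\to\sqrt{\pi/24}$.
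\end{proposition}
\begin{proof}
Apply Lemma~\ref{loglaw} with $g=1-a_0$ and $m=n$. It gives
$$n\delta_n=\log\Delta\Bigl(t^n-\prod_{j=0}^{n-1}(1-a_j)\Bigr).$$
The element on the right lies in the group ring of $\langle a_0,\ldots,a_{n-1},t^n\rangle\cong\Z^{n+1}$. The stated formula follows from (D2), (D5), and Jensen's formula $\int_\T\log|\ee(\theta)-c|\,d\theta=\log^+|c|$.

Thus $n\delta_n=\mathbb E\max\{S_n,0\}=\frac12\mathbb E|S_n|$, where $S_n$ is a sum of $n$ independent identically distributed random variables with mean $0$ and variance $\pi^2/12$. This is positive, and at most $\frac12\sqrt{n\pi^2/12}$. The variables $S_n/\sqrt n$ are bounded in $L^2$, hence uniformly integrable. So the Central Limit Theorem gives $\sqrt n\,\delta_n\to\sqrt{\pi^2/12}\big/\sqrt{2\pi}=\sqrt{\pi/24}$.
\end{proof}

\begin{remark}
In terms of entropy, the proof reads as follows. Over the subgroup $\Z^{n+1}$, the module $\Z G_n/\Z G_n(t-1+a_0)$ is cyclic, with the single relation $t^n=\prod_j(1-a_j)$. Its entropy there has order $\sqrt n$, and the Logarithmic Law divides it by the index $n$. For $n\geq8$ the determinant is already below Lehmer's number.
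\end{remark}

\subsection{A solvable group with all values of entropy}

Let $Q=\Z[1/2]\rtimes\Z$, where the generator of $\Z$ acts by doubling. Let $Y$ be the set of left cosets in $Q$ of the subgroup of integers in $\Z[1/2]$. Let $\Z[Y]$ be the free abelian group on $Y$, and put
$$W=\Z[Y]\rtimes Q.$$

\begin{proof}[Proof of Theorem~\ref{AMintro}(b)]
Since $Q$ is generated by two elements and is transitive on $Y$, the group $W$ is generated by three elements. It has a normal series with factors $\Z[Y]$, $\Z[1/2]$, and $\Z$. So $W$ is solvable and left orderable, and in particular torsion-free.

Let $n=2^k$, let $a_0\in Y$ be the trivial coset, and let $t$ be the element $2^{-k}$ of $\Z[1/2]$. The orbit of $a_0$ under $\langle t\rangle$ has exactly $n$ points, so $\langle a_0,t\rangle\cong G_n$. By Proposition~\ref{flat} and (D2), we get $f_k\in\Z W$ with $\log\Delta(f_k)=\delta_{2^k}$. These numbers are positive and tend to $0$, so $\Lambda(W)=1$.

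The module $M_k=\Z W/\Z Wf_k$ is torsion-free as an abelian group. Indeed, suppose that $pu=vf_k$ with $u,v\in\Z W$ and $p$ prime. The ring $\F_pW$ is a domain, as $W$ is left orderable, and $f_k\neq0$ modulo $p$. Hence $v\in p\Z W$, and so $u\in\Z Wf_k$.

Every $c\in(0,\infty]$ is the sum of a finite or infinite sequence of the numbers $\delta_{2^k}$, with repetitions allowed. Let $M$ be the direct sum of the corresponding modules $M_k$. Then $\widehat M$ is compact, connected, and metrizable. By (E1)--(E3), the action of $W$ on $\widehat M$ has topological entropy $c$. The value $0$ is attained by the trivial action on $\T$.
\end{proof}

\section{Determinants in amalgamated free products}\label{gluing:sec}

In this section $\Gamma=\Gamma_1*_C\Gamma_2$ is an amalgamated free product. We use it only through the following property.
\begin{enumerate}
\item[(F)] Let $y_1,\ldots,y_r$ belong alternately to $\vN(\Gamma_1)$ and $\vN(\Gamma_2)$, starting with either one, and let $E_C(y_i)=0$ for all $i$. Then $E_{\Gamma_1}(y_1\cdots y_r)=0$, unless $r=1$ and $y_1$ is taken from $\vN(\Gamma_1)$.
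\end{enumerate}
For group elements this is the normal form theorem, and the general case follows by linearity and Kaplansky's density theorem.

Equations \eqref{sub1} and \eqref{sub2} below are a form of the subordination property in free probability, due to Voiculescu \cite{Vo} and Biane \cite{Bi}. Its treatment by fixed points is in \cite{BMS}, and the factorization \eqref{factor} is of the kind used by Haagerup \cite{Ha}.

\subsection{The function $\Phi_b$}

For $b\in\vN(\Gamma)$ positive and invertible, and $z\in\vN(C)$ positive, let
$$\Phi_b(z)=\bigl(E_C((b+z)^{-1})\bigr)^{-1}-z\in\vN(C).$$

\begin{lemma}\label{Phi}
The function $\Phi_b$ is order preserving, and $\|b^{-1}\|^{-1}\leq\Phi_b(z)\leq\|b\|$.
\end{lemma}
\begin{proof}
For $X\in\vN(\Gamma)$, the compression of $X$ to $\ell^2(C)$ is $E_C(X)$. If $X$ is positive and invertible, the Schur complement formula gives, for $\xi\in\ell^2(C)$,
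$$\bigl\langle(E_C(X^{-1}))^{-1}\xi,\xi\bigr\rangle=\min_{\eta\perp\ell^2(C)}\langle X(\xi+\eta),\xi+\eta\rangle.$$
Take $X=b+z$. Since $z$ preserves $\ell^2(C)$ and its orthogonal complement, we obtain
$$\langle\Phi_b(z)\xi,\xi\rangle=\min_{\eta\perp\ell^2(C)}\bigl(\langle b(\xi+\eta),\xi+\eta\rangle+\langle z\eta,\eta\rangle\bigr).$$
Both assertions follow from this formula.
\end{proof}

\begin{lemma}\label{fixed}
Let $b,c\in\vN(\Gamma)$ be positive and invertible. Then there exist positive invertible $w,z\in\vN(C)$ such that
\begin{equation}\label{sub1}
E_C((b+z)^{-1})=E_C((w+c)^{-1})=(w+z)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $z_0=\|c\|$ and $z_{i+1}=\Phi_c(\Phi_b(z_i))$. By Lemma~\ref{Phi}, this sequence is decreasing, so it converges strongly to a positive $z\in\vN(C)$. Inversion is strongly continuous on sets of positive operators with uniform upper and positive lower bounds, and $E_C$ is strongly continuous on bounded sets. Hence $z=\Phi_c(\Phi_b(z))$.

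Let $w=\Phi_b(z)$. Then $w$ and $z$ are positive and invertible by Lemma~\ref{Phi}. The equalities $w=\Phi_b(z)$ and $z=\Phi_c(w)$ amount to \eqref{sub1}.
\end{proof}

\subsection{The Gluing Formula}

\begin{theorem}[Gluing Formula]\label{gluing}
Let $b\in\vN(\Gamma_1)$ and $c\in\vN(\Gamma_2)$ be positive and invertible, and let $w,z$ be as in Lemma~\ref{fixed}. Then
\begin{align}
E_{\Gamma_1}((b+c)^{-1})&=(b+z)^{-1},\label{sub2}\\
\Delta(b+c)\,\Delta(w+z)&=\Delta(b+z)\,\Delta(w+c).\label{glue}
\end{align}
\end{theorem}
\begin{proof}
Multiply each of $b,c,w,z$ on both sides by $(w+z)^{-1/2}\in\vN(C)$. This preserves the hypotheses and replaces the conclusions by equivalent ones. So we may assume that $w+z=1$. Let
$$\beta=(b+z)^{-1}-1\in\vN(\Gamma_1),\qquad\gamma=(w+c)^{-1}-1\in\vN(\Gamma_2).$$
By \eqref{sub1}, $E_C(\beta)=E_C(\gamma)=0$. For $s\in[0,1]$, the operators $1+s\beta$ and $1+s\gamma$ are positive and invertible, and we put
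\begin{equation}\label{factor}
R_s=(1+s\beta)^{-1}+(1+s\gamma)^{-1}-1=(1+s\beta)^{-1}(1-s^2\beta\gamma)(1+s\gamma)^{-1}.
\end{equation}
Note that $R_1=b+c$.

We verify that $R_s$ is positive and invertible for all $s\in[0,1]$. Choose $\eps>0$ with $b\geq\eps$ and $w\geq\eps$. Then both $1$ and $(b+z)^{-1}$ are at most $(z+\eps)^{-1}$, and so is their convex combination $1+s\beta$. Hence $(1+s\beta)^{-1}\geq z+\eps$. In the same way $(1+s\gamma)^{-1}\geq w$. Therefore $R_s\geq\eps$.

For small $s$, expand
$$R_s^{-1}=(1+s\gamma)\sum_{r\geq0}(s^2\beta\gamma)^r\,(1+s\beta).$$
Apart from $1$, all terms are multiples of alternating words in $\beta$ and $\gamma$. So (F) gives
\begin{equation}\label{s1}
E_{\Gamma_1}(R_s^{-1})=1+s\beta.
\end{equation}
It gives also $\tau((\beta\gamma)^r)=0$ for $r\geq1$. By (D4), $\Delta(1-s^2\beta\gamma)=1$ for small $s$, that is,
\begin{equation}\label{s2}
\tau(\log R_s)=-\tau(\log(1+s\beta))-\tau(\log(1+s\gamma)).
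\end{equation}
Both sides of \eqref{s1} and \eqref{s2} are real analytic on $[0,1]$, because the operators involved stay positive and invertible. So these equalities hold for $s=1$, where they are \eqref{sub2} and \eqref{glue}.
\end{proof}

\section{Baumslag--Solitar groups}\label{BS:sec}

This section contains the proof of Theorem~\ref{BSintro}. Let $p,q\geq2$ be coprime, let $G=\BS(p,q)$, and put $a_j=t^jat^{-j}$. Then $G=N\rtimes\langle t\rangle$ with $N=\langle a_j:j\in\Z\rangle$. The group $N$ is the amalgam of the infinite cyclic groups $\langle a_j\rangle$ along the relations $a_j^q=a_{j+1}^p$ (see \cite[\S I.1.4]{Se}). In particular,
\begin{equation}\label{amalgam}
\langle a_j:j\geq0\rangle=\Gamma_1*_C\Gamma_2,\quad\text{where}\quad\Gamma_1=\langle a\rangle,\quad C=\langle a^q\rangle,\quad\Gamma_2=\langle a_j:j\geq1\rangle.
\end{equation}

We identify $\vN(\Gamma_1)$ with $L^\infty(\T)$, sending $a$ to $\ee(\theta)$. For $k\geq1$ and $u\in L^\infty(\T)$, let
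$$(U_ku)(\theta)=u(k\theta),\qquad(U_k^*u)(\theta)=\frac1k\sum_{k\theta'=\theta}u(\theta').$$
Then $\vN(\langle a^k\rangle)=U_kL^\infty(\T)$, and $E_{\langle a^k\rangle}=U_kU_k^*$ on $L^\infty(\T)$. The defining relation of $G$ becomes
\begin{equation}\label{relation}
t\,(U_pu)\,t^{-1}=U_qu.
\end{equation}
We keep the notation \eqref{notation}.

\subsection{The upper bound}

\begin{proposition}\label{upper}
For every $n\geq0$, one has $\log\Delta(t-1+a^{p^n})\leq2/\sqrt{n+1}$.
\end{proposition}
\begin{proof}
Let $g=1-a^{p^n}$ and $m=n+1$. For $0\leq j\leq n$ we have $g_j=1-a^{k_j}$, where $k_j=p^{n-j}q^j$. So $h_m\in L^\infty(\T)$ and
$$\log h_m=\sum_{j=0}^n\lambda(k_j\theta),\quad\text{where}\quad\lambda(\theta)=\log|1-\ee(\theta)|^2.$$
By \eqref{fourier}, this function has mean $0$, and
$$\int_\T\lambda(k_i\theta)\lambda(k_j\theta)\,d\theta=2\sum_{lk_i=l'k_j}\frac1{ll'}=\frac{\pi^2}3\,(pq)^{-|i-j|}.$$
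Since $pq\geq6$, we get $\|\log h_m\|_2^2\leq\frac{\pi^2}3\cdot\frac75\,m\leq5m$. Hence
$$D_m(g)\leq\log2+\int_\T\log^+h_m=\log2+\tfrac12\|\log h_m\|_1\leq\log2+\tfrac12\sqrt{5m}.$$
By Theorem~\ref{Fubini}(a), $\log\Delta(t-g)\leq\frac{\log2}m+\frac{\sqrt5}{4\sqrt m}\leq\frac2{\sqrt m}$.
\end{proof}

\begin{remark}\label{quotient}
In the metabelian quotient $\Z[1/pq]\rtimes\Z$ of $G$, any finite number of the $a_j$ lie in one cyclic subgroup. There the above computation gives $D_m(g)=O(\sqrt m)$ for all $m$, so the determinant equals $1$ by Theorem~\ref{Fubini}(b). As $n$ grows, the pair $(a^{p^n},t)$ in $G$ satisfies more and more of the relations of this quotient. The same phenomenon is used in \cite{ABL} to show that these groups are not uniformly non-amenable.
\end{remark}

\subsection{A recursion on the circle}

The Gluing Formula allows us to bound $D_L(g)$ from below in terms of commuting functions.

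\begin{proposition}\label{recursion}
Let $g\in L^\infty(\T)$ be invertible, with $\int_\T\log|g|\geq0$, and let $L\geq1$. Then there exist positive invertible functions $s_0,\ldots,s_L$, $x_1,\ldots,x_L$, and $y_1,\ldots,y_L$ in $L^\infty(\T)$ such that:
\begin{enumerate}[(a)]
\item $U_p^*x_j=1$ and $U_q^*y_j=1$ for every $j$;
\item $\displaystyle\frac{y_j}{x_j}=|g|^2\,\frac{U_qs_{j-1}}{U_ps_j}$ for every $j$;
\item $\displaystyle-\sum_{j=1}^L\int_\T\log x_j\leq D_L(g)$ and $\displaystyle-\sum_{j=1}^L\int_\T\log y_j\leq D_L(g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We construct positive invertible functions $w_L,\ldots,w_0$ by downward induction, starting from $w_L=1$. Suppose that $w_j$ is defined and $j\geq1$. By \eqref{hrec},
$$U_pw_j+h_j=g^*(b+c)g,\quad\text{where}\quad b=|g|^{-2}U_pw_j\in\vN(\Gamma_1),\quad c=th_{j-1}t^{-1}\in\vN(\Gamma_2).$$
Both $b$ and $c$ are positive and invertible. Apply Lemma~\ref{fixed} to the amalgam \eqref{amalgam}, and write the resulting elements of $\vN(C)$ as $w=U_qw_{j-1}$ and $z=U_qz_{j-1}$. Put
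$$d_j=U_pw_j+|g|^2U_qz_{j-1}=|g|^2(b+z),\qquad s_{j-1}=w_{j-1}+z_{j-1}.$$
By \eqref{relation}, we have $w+c=t\,(U_pw_{j-1}+h_{j-1})\,t^{-1}$. So \eqref{sub1}, \eqref{sub2}, and \eqref{glue} become
\begin{align}
U_q^*\bigl(|g|^2/d_j\bigr)&=1/s_{j-1},\label{r1}\\
E_{\langle a^p\rangle}\bigl((U_pw_{j-1}+h_{j-1})^{-1}\bigr)&=U_p(1/s_{j-1}),\label{r2}\\
E_{\langle a\rangle}\bigl((U_pw_j+h_j)^{-1}\bigr)&=1/d_j,\label{r3}\\
\log\Delta(U_pw_j+h_j)&=\log\Delta(U_pw_{j-1}+h_{j-1})+\int_\T\log d_j-\int_\T\log s_{j-1}.\label{r4}
\end{align}

For $1\leq j<L$, apply $E_{\langle a^p\rangle}$ to \eqref{r3} and compare with \eqref{r2} for the index $j+1$. This gives
\begin{equation}\label{r5}
U_p^*(1/d_j)=1/s_j.
\end{equation}
For $j=L$ we take \eqref{r5} as the definition of $s_L$. Since $d_L\geq U_pw_L=1$, we have $s_L\geq1$. Since $h_0=1$, Equation~\eqref{r2} for $j=1$ gives $s_0=w_0+1\geq1$, and so $\log\Delta(U_pw_0+h_0)=\int_\T\log s_0$. Summing \eqref{r4} over $j$, we obtain
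\begin{equation}\label{r6}
D_L(g)=\sum_{j=1}^L\int_\T\log d_j-\sum_{j=1}^{L-1}\int_\T\log s_j.
\end{equation}

Now let
$$x_j=\frac{U_ps_j}{d_j},\qquad y_j=\frac{|g|^2\,U_qs_{j-1}}{d_j}.$$
Item (a) follows from \eqref{r5} and \eqref{r1}, and item (b) is clear. By \eqref{r6},
\begin{align*}
-\sum_{j=1}^L\int_\T\log x_j&=D_L(g)-\int_\T\log s_L,\\
-\sum_{j=1}^L\int_\T\log y_j&=D_L(g)-\int_\T\log s_0-L\int_\T\log|g|^2.
\end{align*}
All the subtracted terms are non-negative, which proves (c).
\end{proof}

\subsection{Proof of the lower bound}

If $D_L(g)$ were too small, the functions $x_j$ and $y_j$ would be close to $1$, and item (b) above would make $\log|g|^2$ almost a coboundary. We rule this out with two lemmas. The first one makes ``close to $1$'' precise.

\begin{lemma}\label{L1}
Let $X\in L^\infty(\T)$ be positive and invertible, with $\int_\T X=1$. Then
$$\int_\T|\log X|\leq\frac18-24\int_\T\log X.$$
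\end{lemma}
\begin{proof}
The function $\psi(s)=\exp(s)-1-s$ is convex and non-negative, with $\psi(0)=0$ and $\psi(\pm1/8)\geq1/192$. So $\psi(s)\geq|s|/24$ when $|s|\geq1/8$. Thus $|s|\leq1/8+24\psi(s)$ for all $s\in\R$. Put $s=\log X$ and integrate.
\end{proof}

The second lemma provides the test function. It is a Riesz product with imaginary coefficients, a classical device for lacunary series (see \cite{Zy}). Fix $n\geq0$, and let
$$m=n+1,\qquad\ell=2n+1,\qquad K_j=p^{n+j-1}q^{\ell-j}\quad(1\leq j\leq\ell).$$

\begin{lemma}\label{Riesz}
The function
$$\rho(\varphi)=\operatorname{Im}\prod_{j=1}^m\Bigl(1+\frac{i}{\sqrt m}\cos(2\pi K_j\varphi)\Bigr)$$
on $\T$ has the following properties:
\begin{enumerate}[(a)]
\item $|\rho|\leq\exp(1/2)$;
\item $\int_\T\rho\cdot U_{p^\ell}u=\int_\T\rho\cdot U_{q^\ell}u=0$ for every $u\in L^\infty(\T)$;
\item $\displaystyle\int_\T\rho(\varphi)\sum_{j=1}^\ell\log|r-\ee(K_j\varphi)|^2\,d\varphi=-\frac{\sqrt m}r$ for every $r\geq1$.
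\end{enumerate}
\end{lemma}
\begin{proof}
(a) The product has modulus at most $(1+1/m)^{m/2}\leq\exp(1/2)$.

\smallskip
(b) Expanding the product, we write $\rho$ as a linear combination of characters with frequencies $\nu=\sum_{j\in J}\pm K_j$, where $J$ is a non-empty subset of $\{1,\ldots,m\}$. Let $j_-=\min J$ and $j_+=\max J$. Since $p$ and $q$ are coprime,
\begin{equation}\label{divide}
p^{\,n+j_-}\nmid\nu\qquad\text{and}\qquad q^{\,\ell-j_++1}\nmid\nu,
\end{equation}
as in each case exactly one summand of $\nu$ fails to be divisible. Now $n+j_-\leq\ell$ and $\ell-j_++1\leq\ell$. So $\nu$ is divisible neither by $p^\ell$ nor by $q^\ell$, which gives (b).

\smallsk(c) Let $1\leq j\leq\ell$, and suppose that $K_j$ divides $\nu$. By \eqref{divide}, we get $j\leq j_-$ and $j\geq j_+$, that is, $J=\{j\}$. The function $\log|r-\ee(K_j\varphi)|^2$ has only frequencies divisible by $K_j$. So it is orthogonal to $\rho$ if $j>m$. If $j\leq m$, it pairs only with the term $m^{-1/2}\cos(2\pi K_j\varphi)$ of $\rho$, and by \eqref{fourier} the result is $-1/(r\sqrt m)$. Summing over $j$ gives (c).
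\end{proof}

The next result, together with Proposition~\ref{upper}, completes the proof of Theorem~\ref{BSintro}.

\begin{proposition}\label{lower}
For every $n\geq0$, one has $\log\Delta(t-1+a^{p^n})\geq1/(600\sqrt{n+1})$.
\end{proposition}
\begin{proof}
Fix $r>1$ and $k\geq1$. The function $g=r-a^{p^n}$ is invertible and $\int_\T\log|g|=\log r>0$. Apply Proposition~\ref{recursion} to $g$ with $L=k\ell$.

For $\varphi\in\T$, put $\theta_j=p^{j-1}q^{\ell-j}\varphi$ for $1\leq j\leq\ell$. Each map $\varphi\mapsto\theta_j$ preserves the Haar measure, and
\begin{equation}\label{path}
q\theta_1=q^\ell\varphi,\qquad p\theta_j=q\theta_{j+1}\quad(j<\ell),\qquad p\theta_\ell=p^\ell\varphi,\qquad p^n\theta_j=K_j\varphi.
\end{equation}
For $u\in\{0,\ell,\ldots,(k-1)\ell\}$, let
$$X_u(\varphi)=\prod_{j=1}^\ell x_{u+j}(\theta_j),\qquad Y_u(\varphi)=\prod_{j=1}^\ell y_{u+j}(\theta_j).$$

We claim that $\int_\T X_u=\int_\T Y_u=1$. Translating $\varphi$ by the multiples of $p^{-j}$ leaves $\theta_{j+1},\ldots,\theta_\ell$ fixed. As $p$ and $q$ are coprime, it moves $\theta_j$ uniformly over $\theta_j+\frac1p\Z/\Z$. By Proposition~\ref{recursion}(a), the average of $x_{u+j}$ over this set is $1$. So the factors of $X_u$ can be removed from the integral one at a time, in the order $j=1,\ldots,\ell$. For $Y_u$, translate by the multiples of $q^{-(\ell-j+1)}$, which fixes $\theta_1,\ldots,\theta_{j-1}$ and moves $\theta_j$ uniformly over $\theta_j+\frac1q\Z/\Z$. Then the factors can be removed in the opposite order. This proves the claim.

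By Proposition~\ref{recursion}(b) and \eqref{path}, the intermediate functions $s_j$ cancel in $Y_u/X_u$, so that
$$\log Y_u-\log X_u=\sum_{j=1}^\ell\log|r-\ee(K_j\varphi)|^2+\log s_u(q^\ell\varphi)-\log s_{u+\ell}(p^\ell\varphi).$$
Multiply this by $\rho$ and integrate. Lemma~\ref{Riesz} and Lemma~\ref{L1} give
$$\frac{\sqrt m}{r\exp(1/2)}\leq\int_\T|\log X_u|+\int_\T|\log Y_u|\leq\frac14-24\sum_{j=1}^\ell\Bigl(\int_\T\log x_{u+j}+\int_\T\log y_{u+j}\Bigr).$$
Summing over the $k$ values of $u$ and using Proposition~\ref{recursion}(c), we obtain
$$k\Bigl(\frac{\sqrt m}{r\exp(1/2)}-\frac14\Bigr)\leq48\,D_{k\ell}\bigl(r-a^{p^n}\bigr).$$

Now let $r\to1$ with $k$ fixed. Since $\exp(-1/2)-1/4>0.35$ and $\ell<2m$,
$$\frac{D_{k\ell}(1-a^{p^n})}{2k\ell}\geq\frac{0.35\sqrt m}{96\,\ell}\geq\frac{0.35}{192\sqrt m}\geq\frac1{600\sqrt m}.$$
Letting $k\to\infty$ and applying Theorem~\ref{Fubini}(b) concludes the proof.
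\end{proof}

\begin{corollary}\label{allBS}
Let $p,q$ be positive integers, neither of which divides the other, and let $G=\BS(p,q)$. Then:
\begin{enumerate}[(a)]
\item $\Lambda(G)=1$, and the determinants of the elements of $\Z G$ are dense in $[1,\infty)$;
\item $G$ has principal algebraic actions of arbitrarily small positive topological sofic entropy.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $d=\gcd(p,q)$. By Britton's Lemma, $\langle a^d,t\rangle\cong\BS(p/d,q/d)$, and $p/d,q/d\geq2$ are coprime. So Theorem~\ref{BSintro} and (D2) give elements of $\Z G$ whose determinants exceed $1$ and tend to $1$. The determinants of their powers are dense in $[1,\infty)$, which proves (a).

By Hayes' theorem \cite{Hay}, if $G$ is sofic and $f\in\Z G$ is injective on $\ell^2(G)$, then the action on the dual of $\Z G/\Z Gf$ has topological entropy $\log\Delta(f)$ for every sofic approximation. This gives (b).
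\end{proof}

\section{Final comments and open questions}

Our results do not decide the classical problem. Indeed, for $f\in\Z G_n$ the number $\Delta(f)^n$ is the Mahler measure of an integer polynomial in $n+1$ variables. By Lawton's theorem \cite{La}, it is a limit of Mahler measures in one variable. Hence $\Lambda(G_n)\geq\Lambda(\Z)^{1/n}$, and a gap for $\Z$ would give a gap for each single $G_n$.

Every non-trivial torsion-free group contains $\Z$, so a proof that $\Lambda(G)>1$ for one of them would solve Lehmer's original problem. It is therefore natural to state the remaining questions conditionally. The group $W$ has derived length three and infinite Hirsch length, and we do not know whether smaller amenable examples exist.

\begin{question}
Assume that $\Lambda(\Z)>1$. Is $\Lambda(G)>1$ for every torsion-free polycyclic group $G$? Is it so for every finitely generated torsion-free metabelian group?
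\end{question}

The groups in Corollary~\ref{allBS} are not residually finite.

\begin{question}
Is there a residually finite group $G$ with a finite classifying space and $\Lambda(G)=1$?
\end{question}

Finally, Theorem~\ref{BSintro} determines the order of magnitude of the determinants, but not their asymptotic behaviour.

\begin{question}
Does $\sqrt n\,\log\Delta(t-1+a^{p^n})$ converge in $\BS(p,q)$? If so, what is the limit?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABL} G. Arzhantseva, J. Burillo, M. Lustig, L. Reeves, H. Short, E. Ventura, \emph{Uniform non-amenability}, Adv. Math. 197 (2005).

\bibitem{BMS} S. Belinschi, T. Mai, R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. 732 (2017).

\bibitem{BA} F. Ben Aribi, \emph{Fuglede--Kadison determinants over free groups and Lehmer's constants}, Confluentes Math. 14 (2022).

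\bibitem{Bi} P. Biane, \emph{Processes with free increments}, Math. Z. 227 (1998).

\bibitem{CT} N.-P. Chung, A. Thom, \emph{Some remarks on the entropy for algebraic actions of amenable groups}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{De1} C. Deninger, \emph{Fuglede--Kadison determinants and entropy for actions of discrete amenable groups}, J. Amer. Math. Soc. 19 (2006).

\bibitem{De2} C. Deninger, \emph{Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents}, J. Reine Angew. Math. 651 (2011).

\bibitem{DFG} D. Dikranjan, A. Fornasiero, A. Giordano Bruno, \emph{Algebraic entropy for amenable semigroup actions}, arXiv:1908.01983.

\bibitem{DGV} D. Dikranjan, A. Giordano Bruno, S. Virili, \emph{Ore localization of amenable monoid actions and applications toward entropy---addition formulas and the bridge theorem}, Pacific J. Math. 327 (2023).

\bibitem{ES} G. Elek, E. Szab\'o, \emph{Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property}, Math. Ann. 332 (2005).

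\bibitem{FK} B. Fuglede, R. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. 55 (1952).

\bibitem{Ha} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Fields Inst. Commun. 12 (1997).

\bibitem{HS} U. Haagerup, H. Schultz, \emph{Invariant subspaces for operators in a general $\mathrm{II}_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. 109 (2009).

\bibitem{Hay} B. Hayes, \emph{Fuglede--Kadison determinants and sofic entropy}, Geom. Funct. Anal. 26 (2016).

\bibitem{Kr} P. Kropholler, \emph{Baumslag--Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. 65 (1990).

\bibitem{La} W. Lawton, \emph{A problem of Boyd concerning geometric means of polynomials}, J. Number Theory 16 (1983).

\bibitem{Le} D. H. Lehmer, \emph{Factorization of certain cyclotomic functions}, Ann. of Math. 34 (1933).

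\bibitem{LT} H. Li, A. Thom, \emph{Entropy, determinants, and $L^2$-torsion}, J. Amer. Math. Soc. 27 (2014).

\bibitem{Li} D. Lind, \emph{The structure of skew products with ergodic group automorphisms}, Israel J. Math. 28 (1977).

\bibitem{LS} D. Lind, K. Schmidt, \emph{A survey of algebraic actions of the discrete Heisenberg group}, Russian Math. Surveys 70 (2015).

\bibitem{LSW} D. Lind, K. Schmidt, T. Ward, \emph{Mahler measure and entropy for commuting automorphisms of compact groups}, Invent. Math. 101 (1990).

\bibitem{Lu1} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{Lu2} W. L\"uck, \emph{Lehmer's problem for arbitrary groups}, J. Topol. Anal. 14 (2022).

\bibitem{OA} OpenAI, \emph{A counterexample to the group-ring determinant conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

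\bibitem{Vo} D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), no. 2.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
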